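# Many-server queues with dependent service and patience times: the fluid limit exists, but the steady state need not concentrate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moyal and Perry asked whether the first-come-first-served many-server queue with dependent service and patience times obeys a functional law of large numbers, and whether its stationary distribution obeys a corresponding law of large numbers. We prove the first statement and disprove the second. The counterexample has Poisson arrivals, a smooth joint density and a unique fluid equilibrium, yet every limit of the scaled stationary queue length is random. For independent service and patience times, we prove that the fluid model converges to equilibrium for every non-lattice service law, and that this condition is necessary in overload. This answers a question of Atar, Kang, Kaspi and Ramanan.

## 1. Introduction

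Consider $N$ servers working first-come-first-served (FCFS), with arrivals at rate about $\lambda N$. Each customer has a service time $S$ and a patience time $D$, and abandons if service has not begun within time $D$.

**Known results with dependence.** Wu, Bassamboo and Perry [15] proposed approximating the steady state by the fluid equilibrium, in which the wait $w^*$ solves $\lambda\mathbb E[S;D>w^*]=1$. Moyal and Perry [10] posed the two limit theorems above as open problems; see the summary in [4, §1.5]. Yu and Perry [16] treat perfectly correlated times in heavy traffic. Goldsztajn, Paganini and Ferragut [5] prove a fluid limit with general dependence, but for preemptive last-come-first-served with abandonment during service. Fluid models with finitely many FCFS classes go back to [12]. We know of no answer to either question for FCFS with a general joint law.

**Known results with independence.** Whitt [14] proposed the fluid model, and fluid limits were proved in [7, 13, 17]. Atar, Kang, Kaspi and Ramanan [2] proved convergence to equilibrium in overload, and convergence of the stationary laws, when the service hazard rate is decreasing or is bounded away from zero and infinity. They asked for the full class of service laws for which convergence holds, for a unified proof, and for a complete treatment of the critical case.

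The preprint [9] states convergence for continuous service laws. In the critical and overloaded cases, however, it passes from time averages to pointwise limits without justification. The recent paper [18] treats "a broad class" of service laws. We have seen only its abstract, and on that class it may overlap with Theorem 3(a),(c). Liu and Whitt [8] found periodic solutions for deterministic service.

**What is new.**

- Theorem 1 is the functional law of large numbers under arbitrary dependence.
- Theorem 2, the main result, shows that the stationary law of large numbers is false in general.
- Theorem 3 identifies the exact class of service laws asked for in [2].

**The idea.** For a single server, Jennings and Puha [6] label each job on arrival with its virtual sojourn time and its patience, so that its fate is decided at once. They recover the fluid state from the monotone map $a\mapsto a+(\text{virtual wait at }a)$ and its inverse. We carry this to many servers. The virtual wait no longer solves an autonomous differential equation, but it remains independent of the arriving customer's pair $(S,D)$. Dependence within the pair therefore causes no difficulty. Recording the servers' state at the moment the virtual wait ends also gives the finite-dimensional Markov process behind Theorem 2.

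## 2. Model and results

Throughout, $S,D>0$ have finite means, and $F(v)=\mathbb P(D\le v)$ is continuous. Put $\bar F=1-F$, $\bar G(u)=\mathbb P(S>u)$, and

$$\Phi(v)=\lambda\mathbb E[D\wedge v],\qquad \rho(v)=\lambda\mathbb E[S;D>v].$$

The set of equilibrium waits is

$$\mathcal W=\{v\ge0:\ \rho(v)\le1,\text{ with equality if }v>0\}.$$

In system $N$, customers arrive at distinct times $a_i$. Their marks $(S_i,D_i)$ are i.i.d. copies of $(S,D)$, independent of the arrivals and of any initial condition. For each $t$, the number of arrivals in $(0,t]$ divided by $N$ tends to $\lambda t$ in probability.

Let $T^N(a)$ be the first time at or after $a$ when a server would be idle if all arrivals after $a$ were cancelled. This function is nondecreasing and right-continuous, and $V^N(a)=T^N(a)-a$ is the virtual wait. Customer $i$ is offered a server at $T_i=T^N(a_i-)$ and is served if and only if $D_i>T_i-a_i$. Let $B^N(t)$ count busy servers and $Q^N(t)$ waiting customers. We use two settings.

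*Transient setting, $I=[0,\infty)$.* Let $B_0^N(t)$ count the servers occupied at time $t$ by customers who were in service or in queue at time $0$. Assume that $B_0^N/N\to B_0$ in probability at the continuity points of $B_0$, including $0$. Here $B_0:I\to[0,1]$ is deterministic, nonincreasing and right-continuous, and tends to $0$. In this setting $Q^N$ counts only customers who arrived after time $0$, since the others are determined by the initial data alone.

*Stationary setting, $I=\mathbb R$, $B_0^N=B_0=0$.* The arrivals have intensity $O(N)$, and the queue is jointly stationary with the marked arrivals. It is also non-anticipating: given the arrival times, $(S_i,D_i)$ is independent of the earlier marks and $(T_j)_{j\le i}$.

For Poisson arrivals there is exactly one stationary regime. Indeed, each customer leaves within time $S+D$, and the infinite-server queue with these sojourn times empties at arbitrarily early times.

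**Definition.** Let $T$ be nondecreasing and right-continuous on $I$, with $a\le T(a)\le\infty$. For $t\in I$ put

$$\tau(t)=\inf\{a\in I:T(a)>t\},\qquad w(t)=t-\tau(t),\qquad Q(t)=\Phi(w(t)),$$

$$B(t)=B_0(t)+\lambda\int_I \mathbf 1\{T(a)\le t\}\,\mathbb P\big(D>T(a)-a,\ S>t-T(a)\big)\,da. \tag{1}$$

We call $T$ a *fluid solution* if $B\le1$, and $B(t)=1$ whenever $w(t)>0$.

The integrand in (1) is at most $\mathbf 1\{a\le t\}\mathbb P(S+D>t-a)$, so $B$ is right-continuous. For a fluid solution, $T$ and $w$ are finite. Indeed, $T(a)=\infty$ would give $B(t)\to0$ with $w(t)>0$, and $w(t)=\infty$ would give $B(t)=0$. On $\mathbb R$, the function $T(a)=a+v$ is a fluid solution exactly when $v\in\mathcal W$.

**Theorem 1.** *In the transient setting, let $F$ be locally Lipschitz with $F<1$ everywhere. The joint law is otherwise arbitrary. Then there is a unique fluid solution. With $w=0$ on $(-\infty,0)$, its function $w$ is the unique nonnegative locally bounded solution of*

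$$\Phi(w(t))=\Big(B_0(t)+\lambda\int_0^t\mathbb P\big(S>u,\ D>w(t-u)\big)du+\lambda\mathbb E[D\wedge w(t-S)]-1\Big)^+. \tag{2}$$

*For all but countably many $t$,*

$$\big(Q^N(t)/N,\ B^N(t)/N,\ T^N(t)\big)\to\big(Q(t),B(t),T(t)\big)\quad\text{in probability}.$$

*If $S$ has no atoms and $B_0$ is continuous, the first two coordinates converge locally uniformly in probability.*

When $\mathcal W=\{w^*\}$, we say that the *stationary law of large numbers* holds if, in the stationary setting,

$$\big(Q^N(0)/N,\ B^N(0)/N,\ V^N(0)\big)\Rightarrow\big(\Phi(w^*),\rho(w^*),w^*\big).$$

**Theorem 2.** *There are $\lambda>0$ and a bounded smooth density for $(S,D)$ on $(0,\infty)^2$ with the following properties. Both marginal densities are positive, Theorem 1 applies, and $\mathcal W$ is a single point. With Poisson arrivals of rate $\lambda N$, the stationary sequences $Q^N(0)/N$ and $V^N(0)$ are tight, but no subsequence of either converges in distribution to a constant.*

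Call $S$ *lattice* if $\mathbb P(S\in d\mathbb Z)=1$ for some $d>0$.

**Theorem 3.** *Let $S$ and $D$ be independent, with $\mathbb ES=1$.*

*(a) If $S$ is non-lattice, every fluid solution on $[0,\infty)$ satisfies $B(t)\to\lambda\wedge1$ and $\operatorname{dist}(Q(t),\Phi(\mathcal W))\to0$. If $\mathcal W$ is a single point, the stationary law of large numbers holds.*

*(b) If $S$ is lattice and $\lambda>1$, there is a fluid solution for which $Q(t)$ does not converge.*

*(c) The two limits in (a) also hold for every solution of the Kang–Ramanan fluid equations, under only the standing assumptions of [2, §2.1] and for every $\lambda>0$. Moreover, their measures $\nu_t$ and $\eta_t$ converge in total variation to $(\lambda\wedge1)\bar G(x)dx$ and $\lambda\bar F(x)dx$.*

The marginals in Theorem 2 satisfy Theorem 3(a) if they are made independent. So the failure is caused by the dependence alone.

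## 3. Limit points

**Lemma 4.** *In either setting, every subsequence has a further subsequence that can be realised on one probability space so that, almost surely:*

1. *$T^N\to T$ at the continuity points of $T$ in the interior of $I$, and $T$ is a fluid solution;*
2. *for $t$ outside a countable set $\mathcal E$ and any $t_N\to t$, we have $B^N(t_N)/N\to B(t)$ and $Q^N(t_N)/N\to Q(t)$.*

*In the stationary setting, the law of $T$ is invariant under the shifts $T\mapsto T(\cdot+t)-t$, and*

$$\big(Q^N(0)/N,\ B^N(0)/N,\ V^N(0)\big)\to\big(Q(0),B(0),T(0)\big)\quad\text{a.s.}$$

*Proof.* On $I\times[-\infty,\infty]\times(0,\infty)^2$, with coordinates $(a,u,s,d)$, define

$$M^N=\frac1N\sum_i\delta_{(a_i,T_i,S_i,D_i)}.$$

For continuous compactly supported $\varphi$, put $\bar\varphi(a,u)=\mathbb E\varphi(a,u,S,D)$. Given the arrival times, the terms of

$$\Delta^N_\varphi=\frac1N\sum_i\big(\varphi(a_i,T_i,S_i,D_i)-\bar\varphi(a_i,T_i)\big)$$

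are bounded martingale differences. In probability, only $O(N)$ arrivals fall in the relevant time window. Hence $\Delta^N_\varphi\to0$ in probability.

To control the remote past in the stationary setting, put

$$R^N_k=M^N\{a\le-2k,\ a+s+d>-k\}.$$

Then $\mathbb ER_k^N\le C\,\mathbb E(S+D-k)^+$.

Monotone functions with values in $[-\infty,\infty]$ form a compact metrizable space under convergence at continuity points. By the theorems of Prokhorov and Skorokhod, we may therefore assume the following almost surely along a subsequence:

- $T^N\to T$ and $B_0^N/N\to B_0$;
- $N^{-1}\sum_i\delta_{a_i}\to\lambda\,da$ vaguely;
- $\Delta^N_\varphi\to0$ for a countable convergence-determining family of $\varphi$;
- $R_k^N\to R_k$ for each $k$.

Fatou's lemma gives $\liminf_kR_k=0$ almost surely.

If $a$ is an interior continuity point of $T$ and $a_N\to a$, then $T^N(a_N-)\to T(a)$. It follows that

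$$M^N\to M:=\lambda\,da\ \delta_{T(a)}(du)\ \mathbb P(S\in ds,D\in dd)$$

vaguely. The convergence is weak on every bounded range of $a$, because the total masses converge there.

Now

$$\frac{B^N(t)-B_0^N(t)}N=M^N\{u\le t<u+s,\ d>u-a\},\qquad \frac{Q^N(t)}N=M^N\{a\le t<u,\ d>t-a\}.$$

The $M$-measures of these sets are $B(t)-B_0(t)$ and $Q(t)$. Their indicators are jointly continuous in $(t,a,u,s,d)$ away from

$$\{u=t\},\quad\{u+s=t\},\quad\{a=t\},\quad\{d=u-a\},\quad\{d=t-a\}.$$

The last three sets are $M$-null, by continuity of $F$. Let $\mathcal E$ be the countable set of $t$ for which one of the first two has positive mass or $B_0$ jumps. For $t>-k$, arrivals before $-2k$ contribute at most $R_k^N$. This proves assertion 2.

Right-continuity now gives $B\le1$. If $w(t)>0$, choose an interior continuity point $a<t$ with $T(a)>t$. For $t'\in(t,T(a))\setminus\mathcal E$ and large $N$, we have $T^N(a)>t'$, so $B^N(t')=N$. Thus $B(t')=1$, and letting $t'\downarrow t$ gives $B(t)=1$. This proves assertion 1.

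Shift invariance passes to the limit. The set $\mathcal E$ and the jump set of $T$ are countable and move with the shift. By Fubini's theorem, they almost surely avoid $0$. ∎

**Corollary 5.** *If $\mathcal W=\{w^*\}$ and $Q(t)\to\Phi(w^*)$ for every $B_0$ and every fluid solution on $[0,\infty)$, then the stationary law of large numbers holds.*

*Proof.* Take a stationary limit $T$, and let $B_0$ be the part of the integral in (1) coming from $a<0$. It equals $1$ on $[0,T(0-))$, is nonincreasing afterwards, and tends to $0$. The restriction of $T$ to $[0,\infty)$ is thus a fluid solution for this $B_0$, with the same $w(t)$ for $t\ge T(0)$.

Since $\bar F(w^*)>0$, the function $\Phi$ is strictly increasing near $w^*$. Hence $w(t)\to w^*$ almost surely. Stationarity and right-continuity give $w\equiv w^*$, that is, $T(a)=a+w^*$. ∎

## 4. Proof of Theorem 1

**The equation.** For any fluid solution on $[0,\infty)$ and any $d>0$, let

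$$k_d(t)=\operatorname{Leb}\{a\ge0:\ T(a)\le t,\ T(a)-a<d\}.$$

We claim that

$$k_d(t)=\int_0^{t^+}\mathbf 1\{w(u)<d\}\,du-d\wedge w(t). \tag{3}$$

For $t<0$ both sides vanish. For $t\ge0$, complete the graph of $T$ with vertical segments to a monotone curve $(a,u)$ starting at $(0,0)$. Parametrise it by $a+u$, so that both coordinates are Lipschitz. Almost everywhere along the curve,

$$\big(d\wedge(u-a)\big)'=\mathbf 1\{u-a<d\}\,(u'-a').$$

Integrating up to the point $(\tau(t),t)$ gives (3).

Equation (1) says that

$$B(t)=B_0(t)+\lambda\mathbb E[k_D(t)-k_D(t-S)]. \tag{4}$$

The definition of a fluid solution gives $Q=(B+Q-1)^+$. Substituting (3) and (4) yields (2). For independent $S$ and $D$, this is the key equation of Zhang [17].

**Uniqueness.** Let $w_1,w_2$ solve (2), and suppose both are bounded by $R$ on $[0,t_1]$. Both vanish at $0$. Let $C_R$ be a Lipschitz constant for $F$ on $[0,R]$. Suppose the solutions agree up to time $t_0$, and put $\Delta=\sup|w_1-w_2|$ over $[t_0,t_0+\varepsilon]\cap[0,t_1]$. Then (2) gives

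$$\bar F(R)\,\Delta\le\big(C_R\varepsilon+\mathbb P(S\le\varepsilon)\big)\Delta.$$

So $\Delta=0$ for a small $\varepsilon$ that does not depend on $t_0$. Iterating gives $w_1=w_2$, and $w$ determines $T$. Existence and convergence now follow from Lemma 4.

**Uniform convergence.** Let $B_0$ be continuous and let $S$ have no atoms. Then $M\{u+s=t\}=0$ for every $t$.

If $M\{u=t\}>0$, then $T=t$ on a nondegenerate interval. Hence $w>0$ just before $t$, and $B(t-)=1$. But

$$B(t)-B(t-)=\lambda\int_{\{T=t\}}\bar F(t-a)\,da>0,$$

which contradicts $B\le1$. So $\mathcal E$ is empty, and assertion 2 of Lemma 4 gives locally uniform convergence. ∎

## 5. Proof of Theorem 2

Linear instability of the equilibrium would not suffice, because the system might return to it quickly after each escape. We construct a test function that also controls such returns.

### 5.1 The example

Let $\alpha\in(8/3,3)$ and $\delta\le1/100$ be constants to be fixed below, and put $h=\delta/\alpha$. There are two types of customer. Within each type, $S$ and $D$ are independent.

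- *Long* customers arrive at rate $2\delta N$. Their service consists of three independent exponential phases of rate $1$. Their patience satisfies $D\le3h$, and $\mathbb P(D>v)=1-v/(2h)$ for $0\le v\le1.9h$.
- *Short* customers arrive at rate $N(1-3\delta)/\delta$. Their service is exponential with mean $\delta$. Their patience has finite mean and a density that is positive exactly on $(1.9h,\infty)$.

Choose both patience densities bounded and smooth on $(0,\infty)$. The mixture then has the regularity stated in Theorem 2. For $v\le1.9h$,

$$\rho(v)=1+3\delta(1-v/h).$$

Since $\rho$ is nonincreasing, $\mathcal W=\{h\}$.

### 5.2 A Markov process

Cancel all arrivals after time $t$, and inspect the servers at time $T^N(t)$. Let $n_j(t)$, for $j=1,2,3$, count the long customers then in phase $j$. Let $n_0(t)$ count the short customers then in service. By lack of memory, $(V^N,n_0,\dots,n_3)$ is Markov. A similar process for exponential services appears in [1]. The dynamics are as follows.

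- While $V^N>0$, the counts sum to $N-1$. Between admitted arrivals they are constant, and $V^N$ decreases at rate $1$.
- While $V^N=0$, the counts change by ordinary phase and service completions.
- An arrival with $D>V^N$ is admitted and added to the counts. If they now sum to $N$, we *run* these $N$ services until the first one ends. The duration $\sigma$ of the run is added to $V^N$, and the counts jump to their values at the end of the run.

The total jump rate is $O(N)$. Define $\xi=(x,y_1,y_2,y_3)$ by

$$V^N=h(1+x),\qquad n_j=\delta N(1+y_j).$$

Always $x\ge-1$ and $-1\le y_j\le1/\delta$. Put

$$\mathcal R=\{|x|\le1,\ \|y\|_\infty\le1.1\},\qquad \mathcal R_0=\mathcal R\cap\{|x|\le0.9\}.$$

**A stationary bound.** Consider a long customer who arrived at $a\le0$, with offered wait $W$ and cumulative phase lengths $0=s_0<s_1<s_2<s_3$. It is counted in $n_j(0)$ exactly when

$$D>W\quad\text{and}\quad s_{j-1}\le V^N(0)-a-W<s_j. \tag{5}$$

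If $V^N(0)\le2h$, this implies $s_{j-1}-2h\le-a\le s_j+3h$. The number of long arrivals with the latter property is Poisson, with mean at most $2\delta N(1+5h)\le2.04\,\delta N$. Hence, for some $c_3=c_3(\delta)>0$,

$$\mathbb P(x\le1,\ \xi\notin\mathcal R)\le3e^{-c_3N}. \tag{6}$$

**Jump sizes.** Write a jump of $\xi$ as $J/N$, and let $N$ be large. Consider a run triggered from a state with $\xi\in\mathcal R$. It involves at most $7\delta N$ long customers and at least $N/2$ short ones, and its total event rate is at most $N/\delta$. Let $H$ be the number of phase completions by long customers in the run. Then:

- $J_x=N\sigma/h$ lies stochastically between exponential variables of means $\alpha$ and $2\alpha$;
- $\mathbb P(H\ge k)\le(14\delta^2)^k$;
- $|J_y|\le(\mathbf 1\{\text{the arrival is long}\}+2H)/\delta$.

Jumps without a run have bounded $J$. Thus $|J|$ has an exponential moment, uniformly in $N$ and in $\xi\in\mathcal R$, with constants depending on $\delta$.

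On $\mathcal R_0$ we have $0<V^N\le1.9h$. Jumps there occur at rate $N\Lambda$, where

$$\Lambda=(1-3\delta)/\delta+\delta(1-x)\ge1.$$

The admitted arrival is long with probability at most $2\delta^2$. Let $e=(1,0,0,0)$. The bounds above give $\mathbb EH^2\le15\delta^2$ and, on $\mathcal R_0$,

$$\mathbb E|J|^2\le200,\qquad \mathbb P(J=te\text{ for some }t\ge1)\ge \exp(-1)-16\delta^2\ge\tfrac13. \tag{7}$$

The constants $200$ and $1/3$ do not depend on $\delta$.

**Drift.** Put $\bar y=y_1+y_2+y_3$, and

$$\mu=(1-3\delta-\delta\bar y)/\delta+\delta(1+y_3),\qquad \kappa=\Lambda/\mu.$$

The expected number of events of any kind in a run equals the expected integral of their rate over the run. Each count stays within $H+1$ of its value before the jump, and $\mathbb E[\sigma(H+1)]=O(1/N)$.

Exactly one service ends in a run, so $N\mathbb E\sigma=1/\mu+O(1/N)$. The expected number of completions of phase $j$ is then $\delta(1+y_j)/\mu+O(1/N)$. Therefore, uniformly on $\mathcal R_0$,

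$$\Lambda\,\mathbb EJ-e/h=b(\xi)+O(1/N), \tag{8}$$

where

$$b(\xi)=\Big(\frac{\kappa-1}{h},\ \ 1-x-\kappa(1+y_1),\ \ \kappa(y_1-y_2),\ \ \kappa(y_2-y_3)\Big).$$

Direct calculation gives

$$\frac{\kappa-1}h=\alpha\,\frac{\bar y-\delta(x+y_3)}{1-3\delta-\delta\bar y+\delta^2(1+y_3)}.$$

So $b(0)=0$. As $\delta\to0$, the field $b$ converges in $C^1(\mathcal R_0)$ to the linear field

$$A\xi=(\alpha\bar y,\ -x-y_1,\ y_1-y_2,\ y_2-y_3).$$

### 5.3 Choice of constants

The characteristic polynomial of $A$ is

$$z(z+1)^3+\alpha(z^2+3z+3).$$

The eigenvector for a root $z$ is $(-\zeta^3,\zeta^2,\zeta,1)$, where $\zeta=z+1$. At $\alpha=8/3$ the polynomial factors as

$$(z^2+3)(z^2+3z+8/3).$$

At the root $z=i\sqrt3$ we have $dz/d\alpha=9/(2-18z)$, which has positive real part.

The roots of the second factor are non-real, have negative real part, and satisfy $\zeta^2+\zeta+2/3=0$. On the real invariant plane belonging to them,

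$$x=\tfrac13y_1-\tfrac49y_3,\qquad\text{so}\qquad |x|\le\tfrac79\|y\|_\infty.$$

By continuity we can **fix $\alpha$** slightly above $8/3$ with two properties. First, $A$ has non-real eigenvalues $z_\pm$ with $\operatorname{Re}z_+>0>\operatorname{Re}z_-$. Second, $|x|\le0.8\|y\|_\infty$ on its stable plane.

Let $Z_\pm:\mathbb R^4\to\mathbb C$ be nonzero linear forms with $Z_\pm(A\xi)=z_\pm Z_\pm(\xi)$. They have no common nontrivial zero, and the stable plane is $\{Z_+=0\}$. Thus $Z_+(e)\ne0$. Since $0.8\times1.1<0.9$, the form $Z_+$ also has no zero on the compact set $\mathcal R\cap\{|x|\ge0.9\}$.

Define the quadratic form

$$L=|Z_+|^2-\gamma|Z_-|^2.$$

By (7), we can **fix $\gamma>0$** so small that, for constants $c_1,c_2>0$ independent of $\delta$,

$$\mathbb EL(J)\ge c_1\ \text{ on }\mathcal R_0,\qquad L\ge3c_2\ \text{ on }\mathcal R\setminus\mathcal R_0. \tag{9}$$

The form

$$\nabla L\cdot A\xi=2\operatorname{Re}z_+\,|Z_+|^2+2\gamma|\operatorname{Re}z_-|\,|Z_-|^2$$

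is positive definite. Also $|b(\xi)-A\xi|\le o(1)|\xi|$ on $\mathcal R_0$ as $\delta\to0$. So we can **fix $\delta$** such that, for some $c_0>0$,

$$\nabla L(\xi)\cdot b(\xi)\ge c_0|\xi|^2\quad\text{on }\mathcal R_0. \tag{10}$$

The model is now fixed. Below, $C$ denotes constants independent of $N$ and of the small parameter $\theta$.

### 5.4 The stationary law avoids the equilibrium

Take a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-0.9,0.9]$ and vanishes outside $[-0.95,0.95]$. Set

$$\tilde L=\chi(x)L+3c_2(1-\chi(x)),\qquad f=\exp(-\theta N\tilde L).$$

On $\mathbb R\times[-1,1/\delta]^3$, the function $\tilde L$ and its first three derivatives are bounded. Let $\mathcal G$ be the generator of the Markov process. We bound $\mathcal Gf$ in four regions, for small $\theta>0$ and large $N$.

*Region 1: $\xi\in\mathcal R_0$.* Put $U=N(\tilde L(\xi+J/N)-\tilde L(\xi))$. Taylor's formula gives

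$$|U|\le C|J|,\qquad |U|\le C\big(|\xi||J|+|J|^2/N\big),$$

$$U=\nabla L(\xi)\cdot J+L(J)/N+O(|J|^3/N^2).$$

We have

$$\mathcal Gf/f=\theta N\,\partial_xL/h+N\Lambda\,\mathbb E[\exp(-\theta U)-1].$$

Use $\exp(-\theta U)-1\le-\theta U+\theta^2U^2\exp(\theta|U|)$, the exponential moment of $J$, and (8)–(10). This gives

$$\mathcal Gf/f\le\theta\big[-(c_0-C\theta)N|\xi|^2+C|\xi|-c_1+C/N\big].$$

If $C\theta\le c_0/2$, the first two terms in the bracket sum to at most $O(1/N)$. Hence $\mathcal Gf\le-\theta c_1f/2$.

*Region 2: $\xi\in\mathcal R\setminus\mathcal R_0$.* Here $\tilde L\ge3c_2$. The exponential moment of $J$ gives $\mathcal Gf\le CNf\le CN\exp(-3\theta c_2N)$.

*Region 3: $x>1$.* Jumps do not decrease $x$, and $f$ is constant in this region. So $\mathcal Gf=0$.

*Region 4: all other states.* Here $\mathcal Gf\le CN\exp(\theta N\|\tilde L\|_\infty)$, and (6) bounds their stationary probability.

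Fix $\theta$ small enough for the above, and such that $\theta(\|\tilde L\|_\infty+3c_2)\le c_3$. For each $N$, the jump rates, $f$ and $\partial_xf$ are bounded. Stationarity therefore gives $\mathbb E\,\mathcal Gf=0$. Summing over the four regions,

$$\mathbb E[f;\ \xi\in\mathcal R_0]\le C\theta^{-1}N\exp(-3\theta c_2N).$$

The set $\mathcal U=\mathcal R_0\cap\{L\le c_2\}$ is a neighbourhood of $0$, and $f\ge\exp(-\theta c_2N)$ on it. Therefore

$$\mathbb P(\xi\in\mathcal U)\le C\theta^{-1}N\exp(-2\theta c_2N). \tag{11}$$

The general principle that small-noise stationary laws avoid repelling sets is classical; compare [3].

### 5.5 Conclusion

Tightness follows from Lemma 4. Suppose that $Q^N(0)/N$ or $V^N(0)$ converges to a constant along a subsequence, and take a limit $T$ as in that lemma. Since $\Phi$ is strictly increasing, either $w(0)$ or $T(0)$ is deterministic. Stationarity then gives $T(a)=a+v$ for a constant $v$, and $v\in\mathcal W=\{h\}$. By monotonicity of $T^N$, we get $V^N\to h$ locally uniformly in probability.

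Fix $\varepsilon,R>0$. With probability tending to one, $|V^N-h|\le\varepsilon$ on $[-R-1,0]$. By (5), the contribution of arrivals in $[-R,0]$ to $n_j(0)$ then lies between the two counts of long arrivals in $[-R,0]$ satisfying

$$D>h\pm\varepsilon,\qquad s_{j-1}\pm2\varepsilon\le-a<s_j\mp2\varepsilon.$$

Earlier arrivals contribute at most the number of long customers with $R<-a\le S+3h$.

These three counts are Poisson, with means proportional to $N$. As $\varepsilon\to0$ and $R\to\infty$, the means divided by $N$ tend to $\delta$, $\delta$ and $0$. Hence $n_j(0)/N\to\delta$ in probability. So $\xi\to0$ in probability, which contradicts (11). ∎

## 6. Proof of Theorem 3

Now $S$ and $D$ are independent and $\mathbb ES=1$. Define

$$\psi(q)=\lambda F(\Phi^{-1}(q))\ \text{ for }0\le q<\Phi(\infty),\qquad \psi(q)=\lambda\ \text{ for }q\ge\Phi(\infty).$$

This function is nondecreasing and uniformly continuous. We have $\Phi(\mathcal W)=\{0\}$ if $\lambda<1$, and $\Phi(\mathcal W)=\{\psi=\lambda-1\}$ if $\lambda\ge1$. Put $\lambda_*=\lambda\wedge1$.

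**Proposition 6.** *Let $S$ be non-lattice. Let $K$ be nondecreasing, right-continuous and zero on $(-\infty,0]$. Let $Q\ge0$ be bounded, let $r\ge0$ be locally integrable, and let $B_0$ decrease to $0$. Suppose that, for $t\ge0$:*

- *(H1) $B(t):=B_0(t)+\mathbb E[K(t)-K(t-S)]\le1$;*
- *(H2) $Q(t)=Q(0)+\lambda t-K(t)-\int_0^tr$, and $Q(t)=r(t)=0$ whenever $B(t)<1$;*
- *(H3) $\int_t^{t+1}|r-\psi(Q)|\to0$ as $t\to\infty$.*

*Then $B(t)\to\lambda_*$, $\operatorname{dist}(Q(t),\Phi(\mathcal W))\to0$, and $K(t+l)-K(t)\to\lambda_*l$ for every $l>0$. If $S$ has a density, the total variation of $dK-\lambda_*du$ on $(t,t+1]$ tends to $0$.*

*Proof.* The Fourier transform of $\bar G\mathbf 1_{[0,\infty)}$ is $(1-\mathbb Ee^{-i\omega S})/(i\omega)$, with value $1$ at $0$. It has no real zero, because $S$ is non-lattice. Wiener's Tauberian theorem [11, Theorem 9.7] therefore gives, for bounded measurable $\varphi$,

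$$(\bar G*\varphi)(t)\to c\quad\Longrightarrow\quad \frac1l\int_t^{t+l}\varphi\to c\ \text{ for every }l>0. \tag{12}$$

Note also that $K(t+l)-K(t)\le\sup Q+\lambda l$, by (H2).

*Step 1: a monotone quantity.* The functions $K,B,Q$ are locally of bounded variation, so they are differentiable almost everywhere. Where $B<1$, the function $Q$ attains its minimum, so $Q'=0$ and $K'=\lambda$ almost everywhere on this set. Where $B=1$, the function $B$ attains its maximum, so $B'=0$ almost everywhere on this set. Since $B_0$ is nonincreasing, (H1) gives

$$K'(t)\ge\min\Big\{\lambda,\ \frac d{dt}\mathbb EK(t-S)\Big\}\quad\text{for a.e. }t>0. \tag{13}$$

Put $m=\min(K',\lambda)$. Increments of $\mathbb EK(\cdot-S)$ dominate the corresponding integrals of $\mathbb Em(\cdot-S)$, and $\mathbb Em(\cdot-S)\le\lambda$. Hence $m(t)\ge\mathbb Em(t-S)$ almost everywhere. It follows that

$$\beta(t):=(\bar G*m)(t)=\mathbb E\int_{t-S}^tm(u)\,du$$

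is nondecreasing. Also $\beta\le B$ and $\beta\le\lambda$. So $\beta(t)$ increases to a limit $c\le\lambda_*$.

*Step 2: if $\lambda\ge1$, then $B\to1$.* If $c=\lambda$, then $c=1$, and $B\ge\beta\to1$.

Suppose instead that $c<\lambda$, and let $B(t)\le1-\varepsilon$. Then $Q(t)=0$, so

$$B(t+u)-B(t)\le K(t+u)-K(t)\le\lambda u.$$

Thus $B<1$ on $[t,t+\varepsilon/\lambda)$, and $m=\lambda$ almost everywhere there. By (12), the average of $m$ over such an interval tends to $c<\lambda$. So this cannot happen for large $t$.

*Step 3: increments of $K$ when $\lambda\ge1$.* The function $K_l(t)=K(t+l)-K(t)$ is bounded, and

$$(\bar G*K_l)(t)=\int_t^{t+l}(B-B_0)\to l.$$

For $0<\varepsilon<l$, monotonicity of $K$ gives

$$\frac1\varepsilon\int_t^{t+\varepsilon}K_{l-\varepsilon}\le K_l(t)\le\frac1\varepsilon\int_{t-\varepsilon}^tK_{l+\varepsilon}.$$

Apply (12) and let $\varepsilon\to0$. This gives $K_l(t)\to l$, locally uniformly in $l$ by monotonicity.

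*Step 4: the queue when $\lambda\ge1$.* By (H2), (H3) and Step 3,

$$Q(t+l)-Q(t)=\int_t^{t+l}\big(\lambda-1-\psi(Q)\big)+o(1),$$

locally uniformly in $l$. Given $t_n\to\infty$, a subsequence of $Q(t_n+\cdot)$ therefore converges locally uniformly to a bounded solution of $q'=\lambda-1-\psi(q)$ on $\mathbb R$.

If $q'(0)>0$, monotonicity of $\psi$ gives $q'\ge q'(0)$ on $(-\infty,0]$, which contradicts boundedness. The case $q'(0)<0$ is symmetric. Thus $q(0)\in\Phi(\mathcal W)$.

*Step 5: the case $\lambda<1$.* From (H1) and (H2),

$$Q(t)=(B(t)+Q(t)-1)^+\le\big(B_0(t)+\lambda-1+\mathbb EQ((t-S)^+)\big)^+.$$

So $\bar q=\limsup Q$ satisfies $\bar q\le(\bar q+\lambda-1)^+$, which forces $\bar q=0$. Now (H2) and (H3) give $K(t+l)-K(t)\to\lambda l$. Dominated convergence in (H1) gives $B\to\lambda$.

*Step 6: total variation.* Let $S$ have density $g$. Then $\frac d{dt}\mathbb EK(t-S)=(g*dK)(t)$ almost everywhere. For continuous compactly supported $\varphi$, the convergence of increments gives $(\varphi*dK)(t)\to\lambda_*\int\varphi$. For all $\varphi\in L^1$, we have $\int_t^{t+1}|\varphi*dK|\le C\|\varphi\|_1$. Approximating $g$ in $L^1$ gives

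$$\int_t^{t+1}|g*dK-\lambda_*|\to0.$$

By (13), $\int_t^{t+1}(\lambda_*-K')^+\to0$. So the negative part of $dK-\lambda_*du$ on $(t,t+1]$ tends to $0$. Its signed mass also tends to $0$, and hence so does its total variation. ∎

**Proof of (a).** Take $K=\lambda\mathbb Ek_D$ and $r=\lambda F(w)=\psi(Q)$. By independence, (4) is (H1). Equation (3) and the definition of a fluid solution give (H2), and (H3) is trivial. Apply Proposition 6 and Corollary 5. ∎

**Proof of (b).** The construction extends the periodic behaviour found in [8]. Let $S\in d\mathbb Z$ almost surely, and put

$$k(t)=1+\varepsilon\cos(2\pi t/d),\qquad 0<\varepsilon<\min(1,\lambda-1).$$

Then $\bar G*k\equiv1$. Let $Q$ solve

$$Q'=\lambda-k-\psi(Q),\qquad Q(0)=0.$$

The right side is positive at $Q=0$ and negative near $\Phi(\infty)$. So $Q$ stays in a compact subset of $[0,\Phi(\infty))$.

Therefore $w=\Phi^{-1}(Q)$ is bounded, and $\lambda\bar F(w)(1-w')=k>0$. Let $T$ be the inverse of $t\mapsto t-w(t)$, and put $B_0(t)=\int_{-\infty}^0\bar G(t-u)k(u)\,du$. Then (1) gives $B\equiv1$, so $T$ is a fluid solution. If $Q$ converged, so would $\int_t^{t+d/2}k$, which is false. ∎

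**Proof of (c).** We recall the properties of the Kang–Ramanan equations that we need; see [7] and [2, §2.1]. There $S$ and $D$ have densities, so $S$ is non-lattice. The cumulative entry into service $K$ is nondecreasing, and

$$\int\varphi\,d\nu_t=\int\varphi(x+t)\frac{\bar G(x+t)}{\bar G(x)}\nu_0(dx)+\int_0^t\varphi(t-u)\bar G(t-u)\,dK(u). \tag{14}$$

The same formula holds for $\eta_t$, with $(\bar F,\eta_0,\lambda\,du)$ in place of $(\bar G,\nu_0,dK)$. The mass $B(t)$ of $\nu_t$ is at most $1$, and $Q(t)=0$ if $B(t)<1$. The queue $Q(t)$ is at most the mass of $\eta_t$. The balance equation in (H2) holds with

$$r(t)=\int_0^{Q(t)}h^r\big(\inf\{x:\eta_t[0,x]\ge y\}\big)\,dy,$$

where $h^r$ is the patience hazard rate. Thus (H1) and (H2) hold, and $Q$ is bounded.

It remains to check (H3). On $[0,t)$, the measure $\eta_t$ has density $\lambda\bar F$ and mass $\Phi(t)$. The rest of $\eta_t$ has mass

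$$\epsilon(t)=\int\frac{\bar F(x+t)}{\bar F(x)}\eta_0(dx)\downarrow0,$$

and the integral of $h^r$ against it is $-\epsilon'(t)$ for almost every $t$. Hence

$$0\le r(t)-\psi\big(Q(t)\wedge\Phi(t)\big)\le-\epsilon'(t),\qquad 0\le Q(t)-Q(t)\wedge\Phi(t)\le\epsilon(t).$$

This gives (H3). The same decomposition gives the total variation convergence of $\eta_t$.

Proposition 6 now gives the limits of $B$ and $Q$. Its last assertion, together with (14) and $\sum_{k\ge0}\bar G(k)<\infty$, gives the total variation convergence of $\nu_t$. ∎

## 7. What remains open

We have not identified the random limit in Theorem 2, or characterised the joint laws for which the stationary law of large numbers holds. For a general continuous $F$, Lemma 4 shows that all limit points are fluid solutions, but we have proved uniqueness only under the hypothesis of Theorem 1.
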